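\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\title{Maximum $h$-scattered subspaces over\\ totally ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L/K$ be a field extension of degree $n$ and let $1\le h<\min\{r,n\}$. An $h$-scattered $K$-subspace of $L^r$ has dimension at most $rn/(h+1)$, and the main problem on these subspaces is whether the bound is sharp.
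We solve this problem for all $r$ and $h$, with no divisibility condition, when $L/K$ is totally ramified at a discrete valuation whose residue field is infinite or has at least $n^22^{n-2}$ elements: the largest dimension is $\lfloor rn/(h+1)\rfloor$.
This covers all finite extensions of $\mathbb{C}((z))$, and extensions of every degree of $\Q$ and of $\F_q(z)$. The extension need not be Galois.
As a consequence, we determine the largest dimension of an $L$-linear rank metric code for every length and minimum distance, and we obtain $L$-linear MRD codes with all admissible parameters.
The method does not apply to finite fields.
\end{abstract}

\section{Introduction}

Let $L/K$ be a field extension of degree $n$, let $V=L^r$ and let $1\le h\le r-1$. A $K$-subspace $U$ of $V$ is called \emph{$h$-scattered} if $\langle U\rangle_L=V$ and $\dim_K(U\cap W)\le h$ for all $L$-subspaces $W$ of dimension $h$.
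Over finite fields the notion goes back to Blokhuis and Lavrauw \cite{BL} for $h=1$, and to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ} in general.
For $h<n$ such a subspace has dimension at most $\frac{rn}{h+1}$.
Zini and Zullo \cite{ZZ}, building on work of Sheekey \cite{Sheekey}, related the case of equality to $L$-linear maximum rank distance (MRD) codes of length $\frac{rn}{h+1}$ and minimum distance $n-h$. They singled out as the main open problem whether equality occurs whenever $(h+1)\mid rn$.
When $(h+1)\nmid rn$, the corresponding question is whether $\lfloor\frac{rn}{h+1}\rfloor$ is attained; see \cite{MNT}.

For $L/K=\F_{q^n}/\F_q$ and $(h+1)\mid rn$, equality is known to occur when $h=1$ \cite{BL,BBL,BGMP,CMPZ17}, when $(h+1)\mid r$ or $h=n-3$ \cite{CMPZ}, and when $(n,h)=(6,2)$ \cite{BGGMN}.
Recently Giannoni and Neri \cite{GN} obtained it for $h\le n-2$ and
\[
r\ge \frac{h+1}{\gcd(h+1,n)}\,\bigl(h(n-h-2)+1\bigr),
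\]
together with some cases of the rounded bound, and Giannoni \cite{Gi} gave explicit examples for large $r$.
These general results require $r$ to be large in terms of both $h$ and $n$.

The theory was carried over to arbitrary extensions by Neri and Zullo \cite{NZ}, who proposed the study of $L$-linear codes in this generality.
If $L/K$ is cyclic, Gabidulin codes are still available \cite{Guralnick,Roth96,ALR}, and their direct sums settle the case $(h+1)\mid r$. For other Galois groups see \cite{ACLN}, and for codes over valued fields see \cite{EHNS}.
We are not aware of any earlier class of extensions, with members of every degree, for which the problem has been solved for all $r$ and $h$.

In this paper we give such a class. Suppose that $L/K$ is totally ramified at a discrete valuation whose residue field is infinite or has at least $n^22^{n-2}$ elements. We prove that, for all $1\le h<\min\{r,n\}$, the largest dimension of an $h$-scattered subspace of $L^r$ is
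\[
\left\lfloor \frac{rn}{h+1}\right\rfloor .
\]
We also prove that, for all $N$ and all $2\le d\le\min\{n,N\}$, the largest dimension of an $L$-linear code of length $N$ and minimum rank distance at least $d$ is
\[
\min\left\{N-d+1,\ \left\lfloor \frac{N(n-d+1)}{n}\right\rfloor\right\}.
\]
Thus the Singleton-like bound, rounded down, is always attained. If the residue field is infinite, the same is true in the sum-rank metric for any number of blocks of equal length.
No automorphism of $L$ is used, and the construction is explicit in residue characteristic zero.

We stress that a finite field has no nontrivial valuation, so we do not settle the problem of \cite{ZZ} in its original setting.

The idea is to refine the valuation of $L$ to a filtration of $V$ with $r$ steps for each step of $L$. On a stretch of at most $r$ consecutive steps, a scalar acts only through its leading term. A linear relation of small rank can then be tested on one short stretch, where it becomes one of finitely many linear systems over the residue field.
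Arguing through leading terms is classical: it underlies Springer's theorem on quadratic forms over valued fields \cite{Springer} and Roth's diagonal construction of rank metric codes \cite{Roth91}. Staircase determinants like ours occur in the theory of superregular matrices \cite{GRS} and in hierarchical secret sharing \cite{Tassa}.

Section \ref{sec:pre} collects what we need on scattered subspaces (Section \ref{sec:scatt}), codes (Section \ref{sec:codes}) and valuations (Section \ref{sec:val}).
The construction is given in Section \ref{sec:constr}, and the main theorems are deduced from it in Section \ref{sec:main}.
Section \ref{sec:ex} lists extensions to which they apply and gives explicit subspaces.
In Section \ref{sec:ineq} we obtain infinitely many inequivalent examples. Section \ref{sec:open} contains some open questions.

\section{Preliminaries}\label{sec:pre}

Throughout, $L/K$ is a field extension of degree $n\ge2$ and $V=L^r$.

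\subsection{Scattered subspaces over an arbitrary field}\label{sec:scatt}

Let $U$ be a $K$-subspace of $V$. The \emph{rank} of a tensor $T\in L\otimes_K U$ is the least $s$ such that $T=\sum_{j=1}^s\lambda_j\otimes w_j$. In a shortest expression, both the $\lambda_j$ and the $w_j$ are $K$-independent.
Let $m_U\colon L\otimes_KU\to V$ be the map $\lambda\otimes w\mapsto\lambda w$.
The following criterion is well known over finite fields; compare \cite[Lemma 2.1]{Gi}. We include a proof valid for every extension.

\begin{lemma}\label{lem:crit}
Let $1\le h<\min\{r,n\}$, and consider the condition
\begin{equation}\label{eq:star}
\ker m_U \text{ contains no nonzero tensor of rank at most } h+1 .
\end{equation}
\begin{itemize}
\item[(a)] If $U$ is $h$-scattered, then \eqref{eq:star} holds.
\item[(b)] If \eqref{eq:star} holds and $\lambda_1,\dots,\lambda_{h+1}\in L$ are $K$-independent, then the sum $\lambda_1U+\dots+\lambda_{h+1}U$ is direct. In particular, $\dim_KU\le \frac{rn}{h+1}$.
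\item[(c)] If \eqref{eq:star} holds and $\dim_KU=\lfloor\frac{rn}{h+1}\rfloor$, then $U$ is $h$-scattered.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A tensor of rank $s$ in $\ker m_U$, with $1\le s\le h+1$, gives $s$ vectors of $U$ which are independent over $K$ and dependent over $L$. Since $\dim_KU\ge r\ge h+1$, we can extend them to $h+1$ vectors of $U$ that are independent over $K$. These lie in an $L$-subspace of dimension $h$, a contradiction.

(b) If $\sum_j\lambda_jw_j=0$ with $w_j\in U$, then $\sum_j\lambda_j\otimes w_j=0$ by \eqref{eq:star}. Hence every $w_j$ is zero. Such $\lambda_j$ exist because $h+1\le n$, and the bound follows.

(c) Suppose that an $h$-dimensional $L$-subspace contains $K$-independent vectors $w_1,\dots,w_{h+1}$ of $U$. A nontrivial relation $\sum_j\lambda_jw_j=0$ then gives a nonzero tensor contradicting \eqref{eq:star}.
Moreover, by (b),
\[
\dim_K\langle U\rangle_L\ge (h+1)\dim_KU>rn-(h+1)\ge (r-1)n ,
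\]
so $\langle U\rangle_L=V$.
\end{proof}

\subsection{Generalities on codes}\label{sec:codes}

The \emph{rank} of $x\in L^N$ is the dimension of the $K$-span of its entries. It equals the rank of $x$ as a tensor of $L\otimes_KK^N$, and the rank of the $n\times N$ matrix obtained by expanding $x$ in a $K$-basis of $L$.
The \emph{weight} of a word $x=(x^{(1)},\dots,x^{(\ell)})\in (L^N)^\ell$ is the sum of the ranks of its $\ell$ blocks. This defines the \emph{sum-rank metric}, which is the \emph{rank metric} when $\ell=1$.
An \emph{$L$-linear code} is an $L$-subspace of $(L^N)^\ell$, and its \emph{minimum distance} is the least weight of a nonzero word.

We recall the Singleton-like bound; see \cite{Delsarte,BGR}.

\begin{proposition}\label{prop:singleton}
Let $1\le t\le\ell\min\{n,N\}$, and let $\cC\subseteq (L^N)^\ell$ be an $L$-linear code whose nonzero words have weight greater than $t$. Then
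\[
\dim_L\cC\le \ell N-\max\left\{t,\frac{tN}{n}\right\}.
\]
\end{proposition}

\begin{proof}
Regard a word as a list of $\ell$ matrices of size $n\times N$. Erasing $t$ of the $\ell N$ columns is injective on $\cC$, and so is erasing $t$ of the $\ell n$ rows. Hence $n\dim_L\cC$ is at most $n(\ell N-t)$ and at most $N(\ell n-t)$.
\end{proof}

A code attaining this bound is called \emph{MRD} if $\ell=1$, and \emph{MSRD} in general.

\subsection{Totally ramified extensions}\label{sec:val}

We say that $L/K$ is \emph{totally ramified} if there is a valuation $v$ on $L$ with
\[
v(L^*)=\Z,\qquad v(K^*)=n\Z .
\]
Neither completeness nor separability is assumed. For instance, this holds if $L$ is generated by a root of a polynomial which is Eisenstein for some discrete valuation of $K$; see \cite[Chapter I, \S6]{Serre}.
We fix such a $v$ and an element $\pi\in L$ with $v(\pi)=1$. We write $\cO_K\subseteq\cO_L$ for the valuation rings, $\kappa=\cO_L/\pi\cO_L$ for the residue field, and $x\mapsto\bar x$ for the reduction map.

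\begin{lemma}\label{lem:val}
Let $L/K$ be totally ramified.
\begin{itemize}
\item[(a)] The reduction map $\cO_K\to\kappa$ is surjective.
\item[(b)] Every $K$-subspace $\Lambda$ of $L$ has a basis whose elements have valuations pairwise distinct modulo $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The nonzero terms of a sum $\sum_{i=0}^{n-1}a_i\pi^i$, with $a_i\in K$, have valuations that are distinct modulo $n$. Thus $1,\pi,\dots,\pi^{n-1}$ is a $K$-basis of $L$, and
\[
v\Bigl(\sum_i a_i\pi^i\Bigr)=\min_i v(a_i\pi^i).
\]
If this minimum is $0$, it is attained only at $i=0$. This gives (a).

For (b), use induction on $\dim_K\Lambda$. Take $0\ne\lambda\in\Lambda$ and let $i\in\{0,\dots,n-1\}$ be congruent to $v(\lambda)$ modulo $n$. The coefficient of $\pi^i$ in $\lambda$ is nonzero. So the elements of $\Lambda$ in which this coefficient vanishes form a complement $\Lambda'$ of $K\lambda$. No nonzero element of $\Lambda'$ has valuation congruent to $i$, and we apply the induction hypothesis to $\Lambda'$.
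\end{proof}

\section{The construction}\label{sec:constr}

In this section $L/K$ is totally ramified, $\ell\ge1$ and $1\le t\le r$. For $h$-scattered subspaces, only the case $\ell=1$, $t=h+1$ is needed. The following notation will be in force.
\begin{itemize}
\item $k=\lfloor rn/t\rfloor$, and $\cB=\{1,\dots,\ell\}\times\{0,\dots,k-1\}$. The elements $\beta=(c,b)$ of $\cB$ are called \emph{labels}. They index the coordinates of $(L^k)^\ell$, with $c$ indicating the block.
\item $e_0,\dots,e_{r-1}$ is the standard basis of $V$. We define $e_p$ for all $p\in\Z$ by the rule $e_{p+r}=\pi e_p$.
\item $V_p=\cO_Le_p\oplus\cO_Le_{p+1}\oplus\dots\oplus\cO_Le_{p+r-1}$, for $p\in\Z$.
\end{itemize}
The modules $V_p$ decrease as $p$ grows, and $\mu V_p=V_{p+rv(\mu)}$ for all $\mu\in L^*$.
For $1\le m\le r$ we have $\pi V_p\subseteq V_{p+m}$. Hence $V_p/V_{p+m}$ is a $\kappa$-vector space, and the classes of $e_p,\dots,e_{p+m-1}$ form a basis of it.

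If $b,b'\in\{0,\dots,k-1\}$ are distinct, then $t\le t|b-b'|\le rn-t$. Therefore
\begin{equation}\label{eq:sep}
s\equiv t(b-b') \pmod{rn}\quad\Longrightarrow\quad |s|\ge t .
\end{equation}

\subsection{Patterns and their determinants}

For $p\in\Z$ and a label $\beta=(c,b)$, let $d_p(\beta)\in\{0,\dots,r-1\}$ be the remainder of $tb-p$ modulo $r$.

\begin{definition}\label{def:pattern}
A \emph{pattern} of size $m$, where $1\le m\le t$, is a pair $(p,B)$ in which $p$ is a residue class modulo $r$ and $B$ is a set of $m$ labels that can be ordered as $\beta_1,\dots,\beta_m$ with
\[
d_i:=d_p(\beta_i)\le i-1\qquad (i=1,\dots,m).
\]
Let $X_\beta$, $\beta\in\cB$, be indeterminates. We denote by $\Delta_{p,B}$ the determinant of the $m\times m$ matrix whose $i$-th row is
\[
(\underbrace{0,\dots,0}_{d_i},\,1,\,X_{\beta_i},\,X_{\beta_i}^2,\dots,X_{\beta_i}^{m-1-d_i}).
\]
It is well defined up to sign. A family $(\alpha_\beta)_{\beta\in\cB}$ of elements of $\cO_K$ is \emph{good} if no $\Delta_{p,B}$ vanishes at $(\bar\alpha_\beta)_{\beta\in\cB}$.
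\end{definition}

Expanding the determinant gives
\begin{equation}\label{eq:expand}
\Delta_{p,B}=\sum_{\tau}\pm\prod_{i=1}^m X_{\beta_i}^{\tau(i)-d_i},
\end{equation}
where $\tau$ runs over the bijections $\{1,\dots,m\}\to\{0,\dots,m-1\}$ with $\tau(i)\ge d_i$ for all $i$. The sum is not empty, because $\tau(i)=i-1$ is allowed.

For $M\ge2$ put
\[
Q(t,M)=t(M-1)\sum_{i=0}^{t-2}\binom{M-2}{i}.
\]
Then $Q(t,M)\le t(M-1)^{t-1}$, and $Q(t,M)<M^22^{M-2}$ whenever $t\le M$.

\begin{lemma}\label{lem:good}
If $|\kappa|>Q(t,\ell n)$, in particular if $\kappa$ is infinite, then a good family exists.
\end{lemma}

\begin{proof}
Different bijections in \eqref{eq:expand} give different monomials. So every $\Delta_{p,B}$ is a nonzero polynomial over $\kappa$, and so is the product $\Delta$ of all of them. We bound the degree of $\Delta$ in each variable. Put $M=\ell n$.

First, for a given $p$, at most $M$ labels satisfy $d_p(\beta)<t$. Indeed, for such a label $(c,b)$ we have $tb\equiv p+ri+d\pmod{rn}$ with $0\le i<n$ and $0\le d<t$. By \eqref{eq:sep}, each pair $(c,i)$ arises from at most one $b$.

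Now fix a label $\beta$. If a pattern $(p,B)$ of size $m$ contains $\beta$, then $d_p(\beta)\le m-1$, which leaves at most $m$ choices for $p$. There are then at most $\binom{M-1}{m-1}$ choices for $B$. Each $\Delta_{p,B}$ has degree at most $m-1$ in $X_\beta$. Hence
\[
\deg_{X_\beta}\Delta\le\sum_{m=2}^{t}m(m-1)\binom{M-1}{m-1}
=(M-1)\sum_{m=2}^{t}m\binom{M-2}{m-2}\le Q(t,M).
\]
A nonzero polynomial of degree less than $|\kappa|$ in each variable does not vanish at every point of $\kappa^{\cB}$. A point where $\Delta\neq0$ lifts to $\cO_K$ by Lemma \ref{lem:val}(a).
\end{proof}

In residue characteristic zero there is an explicit choice.

\begin{lemma}\label{lem:explicit}
Suppose that $\kappa$ has characteristic zero. Let $\theta\ge t!$ be an integer, and let $w\colon\cB\to\Z_{\ge0}$ be injective. Then the family $\alpha_\beta=\theta^{w(\beta)}$ is good.
\end{lemma}

\begin{proof}
Fix a pattern and put $w_i=w(\beta_i)$. By \eqref{eq:expand}, the value of $\Delta_{p,B}$ is the integer $\sum_\tau\pm\theta^{E(\tau)}$, where $E(\tau)=\sum_iw_i(\tau(i)-d_i)$.

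Let $\tau$ maximize $E$, and let $\tau(i)=j$. Suppose that some $i'$ satisfies $d_{i'}\le j<\tau(i')$ and $w_{i'}<w_i$. Exchanging the values of $\tau$ at $i$ and $i'$ gives another allowed bijection, and increases $E$ by $(w_i-w_{i'})(\tau(i')-j)>0$. This is impossible.
So $\tau^{-1}(j)$ has the least value of $w$ among the indices $i'$ with $d_{i'}\le j$ that are not among $\tau^{-1}(0),\dots,\tau^{-1}(j-1)$. This rule determines $\tau$.

Thus the largest power of $\theta$ occurs exactly once. There are fewer than $t!\le\theta$ other terms, so the sum is nonzero.
\end{proof}

\subsection{Relations of small weight}

\begin{theorem}\label{th:key}
Let $(\alpha_\beta)_{\beta\in\cB}$ be a good family. For each label $\beta=(c,b)$ choose $u_\beta\in V$ with
\begin{equation}\label{eq:u}
u_\beta\equiv e_{tb}+\alpha_\beta e_{tb+1}+\dots+\alpha_\beta^{t-1}e_{tb+t-1}\pmod{V_{tb+t}} .
\end{equation}
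Then every nonzero word $x\in(L^k)^\ell$ with $\sum_{\beta}x_\beta u_\beta=0$ has weight greater than $t$.
\end{theorem}

\begin{proof}
Suppose that such a word $x$ has weight $s$, with $1\le s\le t$.
For each block, choose a basis of the $K$-span of its entries as in Lemma \ref{lem:val}(b). List the elements of all these bases as $\lambda_1,\dots,\lambda_s$, and let $c(j)$ be the block to which $\lambda_j$ belongs. Write
\[
x_{(c,b)}=\sum_{j\colon c(j)=c}a_{jb}\lambda_j,\qquad a_{jb}\in K .
\]
The relation becomes
\begin{equation}\label{eq:rel}
\sum_{j,b}a_{jb}\lambda_j\,u_{(c(j),b)}=0 .
\end{equation}
We call a pair $(j,b)$ with $a_{jb}\ne0$ a \emph{term}. Its \emph{label} is $(c(j),b)$, and its \emph{start} is the integer
\[
s_{jb}=tb+r\,v(a_{jb}\lambda_j).
\]
The corresponding summand of \eqref{eq:rel} lies in $V_{s_{jb}}$. Since $v(a_{jb})\in n\Z$, we have
\begin{equation}\label{eq:start}
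s_{jb}\equiv tb+r\,v(\lambda_j)\pmod{rn}.
\end{equation}
This has two consequences.
\begin{itemize}
\item[(i)] Two different terms with the same $j$ have starts at distance at least $t$. This follows from \eqref{eq:start} and \eqref{eq:sep}.
\item[(ii)] Two different terms with the same label have starts at distance at least $t$. Indeed, they are $(j,b)$ and $(j',b)$ with $j\ne j'$ and $c(j)=c(j')$. Then $v(\lambda_j)\not\equiv v(\lambda_{j'})\pmod n$. So the starts differ by a nonzero multiple of $r$, and $r\ge t$.
\end{itemize}

Let $p$ be the smallest start. For $i\ge1$, let $f(i)$ be the number of terms whose start is less than $p+i$. Then $f$ is nondecreasing, $f(1)\ge1$, and $f(t)\le s\le t$ by (i).
Let $m$ be the least positive integer with $f(m)\le m$. Then $m\le t$, and $f(i)\ge i+1$ for $1\le i<m$. It follows that
\[
f(m)=m,\qquad f(i)\ge i\quad(i=1,\dots,m).
\]

Order the $m$ terms with start less than $p+m$ by nondecreasing start. Let $\beta_i$ be the label of the $i$-th one, $p+d_i$ its start, and $\mu_i$ its scalar $a_{jb}\lambda_j$.
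By (ii), the labels $\beta_1,\dots,\beta_m$ are distinct. Since $f(i)\ge i$, we have $0\le d_i\le i-1<r$. Also, the start of a term $(j,b)$ is congruent to $tb$ modulo $r$, so $d_i=d_p(\beta_i)$.
Therefore $(p,B)$ is a pattern, where $B=\{\beta_1,\dots,\beta_m\}$.

We now read \eqref{eq:rel} in the $\kappa$-vector space $V_p/V_{p+m}$, which is possible because $m\le r$. All terms other than these $m$ vanish there.
Write $\mu_i=\varepsilon_i\pi^{v(\mu_i)}$, with $\varepsilon_i$ a unit of $\cO_L$. By \eqref{eq:u},
\[
\mu_iu_{\beta_i}\equiv\varepsilon_i\sum_{g=0}^{t-1}\alpha_{\beta_i}^{\,g}\,e_{p+d_i+g}\pmod{V_{p+d_i+t}},
\]
and $V_{p+d_i+t}\subseteq V_{p+m}$. So the coordinates of $\mu_iu_{\beta_i}$ in the basis $e_p,\dots,e_{p+m-1}$ of $V_p/V_{p+m}$ are
\[
\bar\varepsilon_i\,(\underbrace{0,\dots,0}_{d_i},\,1,\,\bar\alpha_{\beta_i},\dots,\bar\alpha_{\beta_i}^{\,m-1-d_i}).
\]
These $m$ vectors have sum zero, and every $\bar\varepsilon_i$ is nonzero. Hence $\Delta_{p,B}$ vanishes at $(\bar\alpha_\beta)$, contrary to the assumption that the family is good.
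\end{proof}

\section{Maximum $h$-scattered subspaces and MRD codes}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $L/K$ be a totally ramified extension of degree $n$ with residue field $\kappa$, and let $1\le h<\min\{r,n\}$. Suppose that $|\kappa|>Q(h+1,n)$; this holds for all such $h$ if $\kappa$ is infinite or $|\kappa|\ge n^22^{n-2}$.
Then the largest dimension of an $h$-scattered $K$-subspace of $L^r$ is
\[
\left\lfloor\frac{rn}{h+1}\right\rfloor .
\]
\end{theorem}

\begin{proof}
The upper bound follows from Lemma \ref{lem:crit}(a) and (b).
For the lower bound, take $\ell=1$ and $t=h+1$ in Section \ref{sec:constr}. By Lemma \ref{lem:good} there is a good family. Let $u_0,\dots,u_{k-1}$ be as in \eqref{eq:u}, and let $U$ be their $K$-span.

A nonzero vector of $K^k$ has rank one, so the $u_b$ are $K$-independent by Theorem \ref{th:key}. Thus $\dim_KU=k=\lfloor\frac{rn}{h+1}\rfloor$. The isomorphism $L^k\to L\otimes_KU$, $x\mapsto\sum_bx_b\otimes u_b$, preserves rank, so Theorem \ref{th:key} gives \eqref{eq:star}. By Lemma \ref{lem:crit}(c), $U$ is $h$-scattered.
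\end{proof}

\begin{remark}
The remaining range $n\le h<r$ is trivial for every extension. All tensors have rank at most $n$, so the proof of Lemma \ref{lem:crit}(a) shows that $m_U$ is injective whenever $U$ is $h$-scattered. Hence $\dim_KU=r$, and $K^r$ is an example.
\end{remark}

The same vectors determine the largest dimension of an $L$-linear code.

\begin{theorem}\label{th:codes}
Let $L/K$ be a totally ramified extension of degree $n$ with residue field $\kappa$. Let $N,\ell\ge1$ and $2\le d\le\ell\min\{n,N\}$, and suppose that $|\kappa|>Q(d-1,\ell n)$.
Then the largest dimension of an $L$-linear code in $(L^N)^\ell$ whose nonzero words have weight at least $d$ is
\[
\ell N-\max\left\{d-1,\ \left\lceil\frac{(d-1)N}{n}\right\rceil\right\}.
\]
In particular, an $L$-linear MSRD code (MRD code, if $\ell=1$) with these parameters exists if and only if $N\le n$ or $n\mid(d-1)N$.
\end{theorem}

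\begin{proof}
Put $t=d-1$ and $r=\max\{t,\lceil tN/n\rceil\}$. By Proposition \ref{prop:singleton}, the dimension is at most $\ell N-r$.
We have $t\le r$ and $N\le\lfloor rn/t\rfloor=k$. Take a good family and vectors $u_\beta\in L^r$ as in \eqref{eq:u}, and define
\[
\cC=\Bigl\{x\in(L^N)^\ell\colon \sum_{c=1}^{\ell}\sum_{b=0}^{N-1}x_{(c,b)}u_{(c,b)}=0\Bigr\}.
\]
Then $\dim_L\cC\ge\ell N-r$. Padding the blocks with zeros does not change the weight, so the nonzero words of $\cC$ have weight at least $d$ by Theorem \ref{th:key}.
Finally, the bound in Proposition \ref{prop:singleton} is an integer exactly when $N\le n$ or $n\mid tN$.
\end{proof}

We next obtain codes with the parameters considered in \cite{ZZ}.

\begin{corollary}\label{cor:ZZ}
Under the assumptions of Theorem \ref{th:main}, suppose that $(h+1)\mid rn$. Let $u_0,\dots,u_{k-1}$ be a basis of an $h$-scattered subspace $U$ of dimension $k=\frac{rn}{h+1}$. Then
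\[
\bigl\{(\varphi(u_0),\dots,\varphi(u_{k-1}))\colon \varphi\in\mathrm{Hom}_L(V,L)\bigr\}
\]
is an $L$-linear MRD code of length $k$, dimension $r$ and minimum distance $n-h$. Moreover, every $L$-hyperplane $H$ of $V$ satisfies
\[
k-n\le\dim_K(U\cap H)\le k-n+h .
\]
\end{corollary}

\begin{proof}
Let $\varphi\ne0$. The word defined by $\varphi$ has rank $\dim_K\varphi(U)=k-\dim_K(U\cap\ker\varphi)$, which is at most $n$.
Suppose that this rank is at most $n-h-1$, and fix a nonzero $K$-linear map $\chi\colon L\to K$. The elements $\lambda\in L$ with $\chi(\lambda\varphi(U))=0$ form a $K$-subspace of dimension at least $h+1$. Choose independent $\lambda_1,\dots,\lambda_{h+1}$ in it.
By Lemma \ref{lem:crit} and a comparison of dimensions, $V=\lambda_1U\oplus\dots\oplus\lambda_{h+1}U$. Then $\chi\circ\varphi=0$, which is impossible because $\varphi$ is onto.

So the rank is at least $n-h$ for every $\varphi\neq0$. This proves the bounds on $U\cap H$, and shows that the code has dimension $r$. Since $k\ge n$ and $r=k-\frac{(n-h-1)k}{n}$, the code is MRD. By Proposition \ref{prop:singleton}, its minimum distance cannot exceed $n-h$.
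\end{proof}

\section{Examples}\label{sec:ex}

The following extensions satisfy the assumptions of Theorem \ref{th:main} for all $r$ and $h$. They also satisfy those of Theorem \ref{th:codes}, with $\ell=1$, for all $N$ and $d$. In the first three cases $\kappa$ is infinite, so any number $\ell$ of blocks is allowed.
\begin{itemize}
\item Every finite extension of $K=\mathbb{C}((z))$. Such an extension is $\mathbb{C}((z^{1/n}))$, with $\kappa=\mathbb{C}$.
\item $F(x)/F(f(x))$, where $F$ is an infinite field and $f$ is any polynomial of degree $n$. Here $v=-\deg_x$ and $\kappa=F$.
\item The generic extension of degree $n$ over any field $F$. Here $K=F(a_1,\dots,a_n)$, and $L$ is generated by a root of $X^n+a_1X^{n-1}+\dots+a_n$. This polynomial is Eisenstein for the order of vanishing at the origin, and $\kappa=F(a_1/a_n,\dots,a_{n-1}/a_n)$.
\item Every extension of $\Q$ or $\Q_p$ defined by a polynomial of degree $n$ which is Eisenstein at a prime $p\ge n^22^{n-2}$, for instance $\Q(p^{1/n})$.
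\item The cyclic extension of $\Q$ of degree $n$ inside the $p$-th cyclotomic field, for a prime $p\equiv1\pmod n$ with $p\ge n^22^{n-2}$.
\item For every prime power $q$, the extension of $\F_q(z)$ defined by $X^n+PX+P$, where $P\in\F_q[z]$ is irreducible and $q^{\deg P}\ge n^22^{n-2}$.
\end{itemize}

\begin{example}
Let $L=\Q(x)$ and $K=\Q(x^n)$, and put $\pi=x$. For $1\le h<\min\{r,n\}$ let $\theta=(h+1)!$. By Lemma \ref{lem:explicit}, the vectors
\[
u_b=\sum_{j=0}^{h}\theta^{bj}e_{(h+1)b+j},\qquad 0\le b<\left\lfloor\frac{rn}{h+1}\right\rfloor,
\]
form a basis of a maximum $h$-scattered subspace of $L^r$.
\end{example}

For small $h$, much smaller residue fields suffice.

\begin{example}
Let $h=2$ and $r,n\ge3$. Up to sign, each $\Delta_{p,B}$ is a product of factors $X_\beta-X_{\beta'}$ and $X_\beta+X_{\beta'}-X_{\beta''}$, with distinct labels. The second kind occurs only for $(d_1,d_2,d_3)=(0,0,1)$, where
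\[
\det\begin{pmatrix}1&X&X^2\\ 1&Y&Y^2\\ 0&1&Z\end{pmatrix}=(Y-X)(Z-X-Y).
\]
Let $k=\lfloor rn/3\rfloor$ and $\alpha_b=k+b$ for $0\le b<k$. All these factors then take nonzero integer values of absolute value less than $3k$.
Hence, for every prime $p\ge rn$, the vectors
\[
u_b=e_{3b}+(k+b)e_{3b+1}+(k+b)^2e_{3b+2},\qquad 0\le b<k,
\]
span a maximum $2$-scattered $\Q$-subspace of $\Q(p^{1/n})^r$, where $\pi=p^{1/n}$.
In particular, for $r=4$ and every $m\ge1$, Corollary \ref{cor:ZZ} gives MRD codes of length $4m$, dimension $4$ and minimum distance $3m-2$ over extensions of $\Q$ of degree $3m$. The proof of that corollary only needs the subspace $U$.
\end{example}

\section{Inequivalent maximum $h$-scattered subspaces}\label{sec:ineq}

Two $K$-subspaces of $V$ are \emph{equivalent} if some element of $\mathrm{GL}(r,L)$ maps one onto the other. Condition \eqref{eq:u} prescribes each $u_\beta$ only up to a small error, and this freedom gives many classes.

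\begin{theorem}\label{th:ineq}
Under the assumptions of Theorem \ref{th:main}, let $k=\lfloor\frac{rn}{h+1}\rfloor$. The matrices whose columns form a $K$-basis of an $h$-scattered subspace are Zariski dense in $L^{r\times k}\cong K^{rnk}$.
If moreover $(h+1)\mid rn$ and $n\ge h+3$, then there are infinitely many pairwise inequivalent $h$-scattered subspaces of dimension $\frac{rn}{h+1}$ in $L^r$.
\end{theorem}

\begin{proof}
Each $V_p$ is an $\cO_K$-module containing a $K$-basis of $V$, and $\cO_K$ is infinite. So every coset of $V_p$ is Zariski dense in $V\cong K^{rn}$. The matrices whose columns satisfy \eqref{eq:u} form a product of such cosets. By the proof of Theorem \ref{th:main}, this gives the first claim.

Now let $(h+1)k=rn$, and let $U$ have basis matrix $G$. The basis matrices of the subspaces equivalent to $U$ are the products $AGB$, with $A\in\mathrm{GL}(r,L)$ and $B\in\mathrm{GL}(k,K)$. Moving a scalar from $B$ to $A$, we may assume that some entry of $B$ is $1$. So these matrices lie in the images of finitely many polynomial maps in $r^2n+k^2-1$ variables over $K$.

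Since $n\ge h+3$, we have $hn\ge(h+1)^2$, that is, $hk^2\ge r^2n$. Therefore
\[
r^2n+k^2-1<(h+1)k^2=rnk ,
\]
and each of these images lies in a hypersurface of $K^{rnk}$. By the first claim, finitely many equivalence classes cannot contain all the examples.
\end{proof}

\section{Conclusions and open questions}\label{sec:open}

Over totally ramified extensions with a large enough residue field, we have determined the largest dimension of an $h$-scattered subspace and of an $L$-linear rank metric code, for all values of the parameters. In both problems the elementary upper bound, rounded down, is the exact answer.

The field $\mathbb{C}((z))$ resembles a finite field in two respects: it has exactly one extension of each degree, which is cyclic, and it is a $C_1$ field. By Theorem \ref{th:main}, no improvement of the bound $\lfloor\frac{rn}{h+1}\rfloor$ over $\F_q$ can follow from these two properties alone.

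We end with some questions.
\begin{itemize}
\item For which $r$, $n$ and $h$ is the bound attained over $\F_{q^n}/\F_q$? Our argument does not pass to the residue field, since the reduction of a totally ramified extension is not a proper field extension.
\item How small can the residue field be in Theorem \ref{th:main}? In particular, does the theorem hold for $\Q(2^{1/n})/\Q$, and for the cyclotomic fields of prime conductor?
\item Is the bound attained for every extension of number fields, including those with no totally ramified prime?
\end{itemize}

\end{document}
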